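# Multi-gluon one-loop amplitudes at nearly the cost of a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm for the color-ordered one-loop $N$-gluon amplitude in physical kinematics, for any helicities and to any fixed order in $\epsilon$. It takes $O(N^3)$ operations up to logarithmic factors, or $O(N^{2.26})$ with fast matrix multiplication. This is less than the number of box integrals. The error is at most $\delta$ times the summed moduli of the integrand reduction coefficients, none of which is computed, and the cost is polylogarithmic in $1/\delta$ and in the ratios of kinematic scales. The algorithm rests on one cubature rule, with a nearly linear number of nodes, that integrates all tensor integrals of the ordered family at once. A variant has a purely absolute error bound. All results are proved in exact arithmetic, and no implementation is reported.

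## 1. Introduction

The cost of a virtual correction rises much faster with the number of legs than that of a tree amplitude. An ordered $N$-gluon tree takes $O(N^3)$ operations with the Berends–Giele recursion [1], once the four-gluon vertex is split [2]. At one loop, integrand reduction [3] and $D_s$-dimensional unitarity [4] led to the polynomial algorithms of Giele and Zanderighi [5] and of Lazopoulos [6]. These evaluate $O(N^5)$ cuts at a cost of $O(N^4)$ each, so they scale as $N^9$. The cache of currents in NGluon [7] lowers the same count to $N^8$. Pentagon cuts can be avoided [8], but any method that visits every box needs at least $\binom N4$ steps.

A second line of work integrates over the loop momentum directly [9], often after rewriting the integral as a sum of single cuts [10]. One evaluation of the integrand then scales like a tree, but the number of Monte Carlo points needed grows with $N$ [11]. Recently Dölz, Duhr, Kovačić and Semper [12] proved stretched-exponential convergence of graded deterministic quadrature for such integrands in the Euclidean region. We know of no earlier bound on the number of nodes that is nearly linear in $N$.

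We prove such a bound here, for $2\to N-2$ scattering in dimensional regularization. Thresholds, soft, collinear and ultraviolet poles, and rational terms are all included. The resulting algorithm computes the amplitude of [5, 6] in

$$O\big(N^\omega\,\log^4(\Lambda/\delta)\,\log^3\Lambda\big)$$

operations (Theorem 2). Here $\Lambda$ measures the spread of kinematic scales, and $\delta$ is the error in units of the summed reduction coefficients. The exponent $\omega\in(2,3]$ is any number for which $n\times n$ complex matrices can be multiplied in $O(n^\omega)$ operations. Ordinary multiplication gives $\omega=3$, and every $\omega>9/4$ is admissible by [13].

Two observations make this possible. If the single cuts are taken on a light front aligned with one beam, one contour rotation clears all thresholds. Moreover, causality forces the $N-1$ propagators on a cut into only $O(\log\Lambda)$ groups of similar angular shape, so the mesh on a cut does not need refining as $N$ grows.

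The other tools are borrowed: light-front integration [14], sector decomposition [15], graded meshes as in [12], discrete Fourier projection as in [16], and Valiant's parsing algorithm [17].

## 2. The single-cut approach to loop amplitudes

We consider the leading-color amplitude $A_{N;1}$ with $N\ge4$ external gluons and a gluon in the loop. External vectors are four-dimensional, and the loop momentum has $D=4-2\epsilon$ dimensions. Vectors are written $x=(x^+,x^-,x_\perp)$, with $x^2=x^+x^--x_\perp^2$.

In units of the collision energy the beams are $P_1=(1,0,0)$ and $P_2=(0,1,0)$. With all momenta outgoing, we use cyclic symmetry to set $p_N=-P_2$. Then $p_{n+1}=-P_1$ for some $0\le n\le N-2$, and the other $p_j$ are real, null and future directed. Define, periodically in the indices,

$$x_j=p_1+\dots+p_j,\quad a_j=x_j^+,\quad x_{jk}=x_j-x_k,\quad a_{jk}=a_j-a_k,\quad d_j=(l-x_j)^2 .$$

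Let $\Lambda\ge2$ be any number such that

$$|2p_j\cdot p_k|\ge\Lambda^{-1}\ \ (j\ne k),\qquad |a_{j+1}x_{j\perp}-a_jx_{j+1,\perp}|\ge\Lambda^{-1}\ \ (1\le j\le N-3).\tag{1}$$

A finite $\Lambda$ exists outside a set of measure zero. The first condition is an ordinary jet cut. The second is needed only by our representation. Throughout, $C$ denotes an absolute constant that may change from line to line.

The points $x_j$ form two chains:

$$0=a_0<a_1<\dots<a_n,\qquad a_n-1=a_{n+1}<\dots<a_{N-1}=0 .$$

Take two points that are not cyclically adjacent. If they lie in the same chain, they differ by a sum of at least two final momenta, so $\Lambda^{-1}\le x_{jk}^2\le1$. Otherwise they differ by $K-P_1$, where $K$ is a nonempty proper sum of final momenta. Then $x_{jk}^2=-(1-K^+)K^--K_\perp^2$ lies in $[-1,-\Lambda^{-2}]$. Hence, for all $j,k$,

$$a_j\,a_k\,x_{jk}^2\ge0 .\tag{2}$$

We also have $|x_{jk\perp}|\le1$, and $\Lambda^{-1}\le|a_{jk}|\le1$ for distinct points other than the pair $\{0,N-1\}$.

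### The integrand

We use the background field method, in which the one-loop amplitude is the one-loop effective action evaluated on the tree-level solution [18]. That solution is encoded in strictly upper triangular matrices $J^\mu$ and $F^{\mu\nu}$, with indices $0,\dots,2N$. The entry $J_{j-1,j}$ is the polarization vector of gluon $j$. The other entries with $k-j\le N-2$ follow from the Berends–Giele recursion in the form [19]

$$
\begin{aligned}
F^{\mu\nu}_{jk}&=x^\mu_{jk}J^\nu_{jk}-x^\nu_{jk}J^\mu_{jk}+[J^\mu,J^\nu]_{jk},\\
x_{jk}^2\,J^\nu_{jk}&=-x_{jk,\mu}[J^\mu,J^\nu]_{jk}-[J_\mu,F^{\mu\nu}]_{jk}\qquad(k-j\ge2).
\end{aligned}\tag{3}
$$

Put $\Pi=\operatorname{diag}(x_j)+J$. In background Feynman gauge the kinetic operator is $(\Pi-l)^2$ for ghosts and $(\Pi-l)^2\delta^\mu_\nu+2F^\mu{}_\nu$ for gluons. The scalar and gluon vertices are therefore

$$V^s_{jk}=(2l-x_j-x_k)\cdot J_{jk}-(J\cdot J)_{jk},\qquad V^g_{jk}=V^s_{jk}\,\mathbb 1_4-2F_{jk}.\tag{4}$$

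We set them to zero unless $1\le k-j\le N-2$. This omits only the scaleless tadpoles and external bubbles. Expanding the determinants gives

$$\Omega^{s,g}=\sum_{m\ge2}\ \sum_{0\le j_1<\dots<j_m<N}\frac{\operatorname{tr}\big(V^{s,g}_{j_1j_2}\cdots V^{s,g}_{j_m,j_1+N}\big)}{d_{j_1}\cdots d_{j_m}},\qquad \Omega=\Omega^g+(D_s-6)\,\Omega^s .\tag{5}$$

Up to a conventional normalization,

$$A_{N;1}=I[\Omega],\qquad I[f]=\int\frac{d^Dl}{i\pi^{D/2}}\,f(l),$$

with the prescription $d_j+i0$. We take $D_s=4$, the FDH scheme. Other schemes follow by integrating $\Omega^s$ separately.

Call $\mathcal N(l)/\prod_{j\in S}d_j$ *elementary* if $S\subseteq\{0,\dots,N-1\}$ is nonempty and $\mathcal N$ is a monomial in $l^+,l^-,l^1,l^2$ of degree at most $|S|$. Define

$$\|f\|_m=\inf\Big\{\sum_\alpha|c_\alpha|\ :\ f=\sum_\alpha c_\alpha f_\alpha,\ \ f_\alpha\text{ elementary with }|S|\le m\Big\}.\tag{6}$$

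At generic points, integrand reduction [3, 4] writes $\Omega$ with at most five denominators per term and with rank at most the number of denominators. The extra-dimensional variable can be removed from its numerators by $\mu^2=(l_{[4]}-x_j)^2-d_j$. So $\|\Omega\|_5$ is at most a constant times the summed moduli of the reduction coefficients, spurious ones included, with numerators expanded in monomials. We use this decomposition only to bound the error.

### Single cuts

For $1\le i\le N-2$, parametrize the surface $d_i=0$ by

$$l=x_i-z\,a_i\,\xi(y),\qquad \xi(y)=(1,y^2,y),\qquad z=\frac1{1+v},\tag{7}$$

where $y$ has $D-2$ components. Let $\mathcal X_i[f](v,y)$ be the value of $d_if$ at this momentum. Completing the square in $d_j=x_{ij}^2-2za_i\,\xi\cdot x_{ij}$ gives, for $j\ne i$,

$$d_j=-z\,a_ia_{ij}E_j,\qquad E_j=\rho_j(y)-v\,b_j,\qquad \rho_j(y)=(y-y_j)^2+h_j^2,\tag{8}$$

with

$$y_j=\frac{x_{ij\perp}}{a_{ij}},\qquad h_j^2=\frac{a_ia_jx_{ij}^2}{(a_ia_{ij})^2},\qquad b_j=\frac{x_{ij}^2}{a_ia_{ij}} .$$

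By (2), $h_j^2\ge0$. For real $y$ and imaginary $v$, the two terms of $E_j$ therefore cannot cancel.

**Proposition.** *For elementary $f$ and sufficiently large non-integer $D$,*

$$I[f]=-\sum_{i=1}^{N-2}|a_i|^{D-2}\int_0^{i\infty}dv\;z^{D-1}\int\frac{d^{D-2}y}{\pi^{D/2-1}}\;\mathcal X_i[f](v,y).\tag{9}$$

As usual in dimensional regularization, the $y$ integral means the constant term in the expansion at large cutoff. For non-integer $D$ this does not depend on the center or shape of the cutoff.

*Proof.* We first remove $l^-$ from the numerator. If $S$ contains $j,k$ with $a_j\ne a_k$, then $d_j-d_k+a_{jk}l^-$ is affine in $l^+$ and $l_\perp$. Solving for $l^-$ expresses $f$ through elementary integrands of lower degree in $l^-$.

If there is no such pair, then $|S|=1$ or $S=\{0,N-1\}$. Both sides of (9) then vanish: $I[f]$ is scaleless, and each cut is zero or polynomial in $y$. So we may assume that $\mathcal N=\mathcal N(l^+,l_\perp)$ and that the $a_j$, $j\in S$, are not all equal.

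Put $m=|S|$. For a polynomial $\phi$ on transverse space define

$$\Phi[\phi](c,\Delta)=\sum_{r\ge0}\frac{\Gamma(m-D/2-r)}{4^r\,r!}\,(\nabla^{2r}\phi)(c)\,\Delta^{D/2+r-m}.$$

For $\operatorname{Re}\Delta\ge0$ this is the standard Euclidean integral

$$\Phi[\phi](c,\Delta)=\Gamma(m-1)\int\frac{d^{D-2}y}{\pi^{D/2-1}}\frac{\phi(y)}{\big((y-c)^2+\Delta\big)^{m-1}}.\tag{10}$$

Introduce Feynman parameters with $\sum\alpha_j=1$, so that

$$\sum_j\alpha_jd_j=(l-\bar x)^2-\Delta,\qquad \bar x=\sum_j\alpha_jx_j,\qquad \Delta=-\sum_{j<k}\alpha_j\alpha_kx_{jk}^2 .\tag{11}$$

Since $l^+$ contracts only with $l^-$, the parametric formula for the tensor integral reads

$$I[f]=(-1)^m\int_{\alpha_j>0}d\alpha\ \Phi\big[\mathcal N(\bar x^+,\cdot)\big](\bar x_\perp,\Delta-i0).\tag{12}$$

For large $D$ the integrand is continuous on the whole hyperplane $\sum\alpha_j=1$. We may therefore replace the simplex by a signed sum of bounded regions.

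Let $\theta_j$ be the indicator of $\alpha_j>0$, and ignore sets of measure zero. Suppose that $\bar x^+>0$, and put $A=\{j\in S:a_j>\bar x^+\}$. The relation $\sum\alpha_j(a_j-\bar x^+)=0$ implies

$$\prod_{j\notin A}\theta_j\prod_{j\in A}(\theta_j-1)=0,$$

because on the support of this product every term of the relation is negative. The $a_j$ with $j\in A$ are distinct. Changing the factors $\theta_j-1$ into $\theta_j$ one at a time, in order of increasing $a_j$, gives

$$\prod_{j\in S}\theta_j=\sum_{i\in A}\ \prod_{a_j<a_i}\theta_j\prod_{a_j>a_i}(\theta_j-1).\tag{13}$$

For $\bar x^+<0$ the same argument applies with all plus components reversed in sign.

In either case, term $i$ is supported on

$$\alpha_j=\frac{z\,a_i}{a_{ij}}\,\beta_j\quad(j\ne i),\qquad z=1-\frac{\bar x^+}{a_i}\in(0,1),$$

with $\beta$ in the standard simplex on $S\setminus\{i\}$. Its measure, including the sign from (13), is $z^{m-2}\prod_{j\ne i}(a_i/a_{ij})\,dz\,d\beta$.

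Now evaluate (11) at the momentum (7). Since $l^+=\bar x^+$, we obtain

$$(l_\perp-\bar x_\perp)^2+\Delta=z^2a_i^2\sum_j\beta_jE_j .$$

Write $\sum\beta_jE_j=(y-\bar y)^2+\Delta_0-v\bar b$, where $\Delta_0\ge0$ and $\bar b$ is real. Then $\bar x_\perp=x_{i\perp}-za_i\bar y$ and $\Delta=z^2a_i^2(\Delta_0-v\bar b)$. Let $\widehat{\mathcal N}$ be the numerator as a polynomial in $y$. Term $i$ of (12) becomes

$$(-1)^m|a_i|^{D-2m}\prod_{j\ne i}\frac{a_i}{a_{ij}}\int d\beta\int_0^\infty dv\;z^{D-m}\,\Phi[\widehat{\mathcal N}](\bar y,\Delta_0-v\bar b-i0).\tag{14}$$

For $v>0$, the quantity $\Delta_0-v\bar b$ can be negative only if $\bar b>0$, and then $-i0$ is equivalent to $v+i0$. So the integrand is the continuous boundary value of a function holomorphic in the first quadrant of $v$. It decays like $|v|^{-D/2}$, because each $\nabla_y^2$ brings a factor $z^2$. We may thus rotate the contour to the positive imaginary axis.

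There we use (10) and Feynman's identity

$$\Gamma(m-1)\int d\beta\,\Big(\sum_j\beta_jE_j\Big)^{1-m}=\prod_{j\ne i}E_j^{-1}.$$

The $\beta$ and $y$ integrals can be interchanged: for large $D$ they converge absolutely at bounded $y$, and the large-$y$ expansion is uniform in $\beta$. Substituting $E_j^{-1}=-za_ia_{ij}/d_j$ turns (14) into term $i$ of (9). $\square$

As a check, for $f=1/(d_0d_i)$ formula (9) gives

$$\Gamma(\epsilon)(-x_i^2-i0)^{-\epsilon}\int_0^\infty dv\,v^{-\epsilon}(1+v)^{2\epsilon-2}=\frac{\Gamma(\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)}(-x_i^2-i0)^{-\epsilon},$$

which is the known bubble.

The cuts depend on the extra components of $y$ only through their length $u$. From now on $y=(y^{(1)},y^{(2)},u)$ lies in the half-space $u\ge0$, and $v=i\sigma$ with $\sigma>0$. The measure is

$$\frac{d^{D-2}y}{\pi^{D/2-1}}=\frac{2}{\pi\,\Gamma(-\epsilon)}\,u^{-1-2\epsilon}\,d^3y .\tag{15}$$

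### The propagators on a cut

Fix $i$. Call $j\ne i$ *special* if $j\in\{0,N-1,i-1,i+1\}$, and *ordinary* otherwise. The kinematic bounds give $|y_j|\le\Lambda$, and either $b_j=0$ or $\Lambda^{-2}\le|b_j|\le\Lambda^2$. Ordinary indices have $b_j\neq0$ and $\Lambda^{-3}\le h_j^2\le\Lambda^3$.

Special indices have $h_j=0$. They define at most three *singular points* in the plane $u=0$, namely $y_0=y_{N-1}$ and $y_{i\pm1}$. These satisfy

$$|y_{i-1}-y_{i+1}|^2=\left|\frac{2p_i\cdot p_{i+1}}{p_i^+p_{i+1}^+}\right|,\qquad y_j-y_0=\frac{a_jx_{i\perp}-a_ix_{j\perp}}{a_ia_{ij}} .$$

By (1), distinct singular points are at least $\Lambda^{-1}$ apart.

The next lemma makes the size of the mesh independent of $N$.

**Lemma 1.** *There is a set $R_i$ of $O(\log\Lambda)$ indices, containing the special ones, with the following property. For each $j\ne i$, some $k\in R_i$ satisfies $\frac12\rho_k(y)\le\rho_j(y)\le2\rho_k(y)$ for all real $y$.*

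*Proof.* For ordinary $j$ put $U_j=a_ix_{ij}/x_{ij}^2-P_2$. Direct calculation gives

$$\rho_j=\frac{2U_j\cdot\xi}{U_j^+},\qquad U_j^2=\frac{a_ia_j}{x_{ij}^2}\in[\Lambda^{-2},\Lambda^2],\qquad (U_j-U_k)^2=\frac{a_i^2\,x_{jk}^2}{x_{ij}^2\,x_{ik}^2}\ge0 .$$

The last sign follows by applying (2) to the three invariants. So the $U_j$ are timelike, and any two are causally separated.

Group them by time orientation and by $\lfloor\log_2U_j^2\rfloor$, and put one index from each group in $R_i$. Let $U,U'$ be in the same group. After an overall sign change and a relabeling, $U$, $U'$ and $U'-U$ are future directed.

As Hermitian $2\times2$ matrices, $0<U\le U'$. Both eigenvalues of $U^{-1}U'$ are therefore at least 1, and their product is $U'^2/U^2\le2$. Hence $U\le U'\le2U$. Contracting with the future-directed vectors $\xi$ and $P_2$ shows that $U'\cdot\xi/U\cdot\xi$ and $U'^+/U^+$ both lie in $[1,2]$. $\square$

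### Cells

Fix a sufficiently small absolute constant $\kappa$, a power of two. Let $\eta$ be the largest power of two not exceeding $\kappa\Lambda^{-2}$.

The *outer box* is $[-\eta^{-1},\eta^{-1}]^2\times[0,\eta^{-1}]$. Each singular point $y_*$ has an *inner box*: a $3\times3\times1$ block of dyadic cubes of side $\eta$, with $y_*$ in the base of the middle cube. The inner boxes are disjoint and lie in the outer box.

Start with the four cubes of side $\eta^{-1}$ that form the outer box. Discard a cube if it lies in an inner box. Otherwise split it into eight whenever its side $\ell$ satisfies

$$\ell>\kappa\,\min_{k\in R_i}\ \min_{y\in\text{cube}}\sqrt{\rho_k(y)} .\tag{16}$$

A cube that partly overlaps an inner box has $\ell\ge2\eta$ and comes within $3\eta$ of $y_*$, so it is split. Outside the inner boxes $\sqrt{\rho_k}\ge\eta$, so the splitting stops by $\ell=\kappa\eta$. There are thus $O(\log\Lambda)$ levels.

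A cube that is split lies within $\ell/\kappa$ of some $y_k$ with $k\in R_i$, so each level has $O(|R_i|)$ of them. We end with $O(\log^2\Lambda)$ cubes that tile the region between the inner and outer boxes.

Next divide the faces of the boxes, except their bases, into squares of side $\kappa\eta$ (inner) or $\kappa/\eta$ (outer). Subdivide by a further linear factor $\kappa$ every cube and square that does not touch $u=0$. With $\vartheta$ running over a square, the rest of the half-space is covered by $O(1)$ cones:

$$y=y_*+r(\vartheta-y_*),\ \ r\le1\quad\text{(inner)},\qquad\qquad y=r\vartheta,\ \ r\ge1\quad\text{(outer)}.$$

On cubes we put $r=1$. We then cut the $\sigma$ integral at $\sigma=1$ and $\sigma=r^2$, and parametrize the sectors by $t_1,t_2\in(0,1]$.

| row | patch | $\sigma$ | $r$ | $(\max(1,\sigma)/r)^{2\epsilon}$ |
|---|---|---|---|---|
| 1 | cube | $t_1$ | $1$ | $1$ |
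| 2 | cube | $1/t_1$ | $1$ | $t_1^{-2\epsilon}$ |
| 3 | inner | $1/t_1$ | $t_2$ | $(t_1t_2)^{-2\epsilon}$ |
| 4 | inner | $t_1^2$ | $t_1t_2$ | $(t_1t_2)^{-2\epsilon}$ |
| 5 | inner | $t_1t_2^2$ | $t_2$ | $t_2^{-2\epsilon}$ |
| 6 | outer | $t_1$ | $1/t_2$ | $t_2^{2\epsilon}$ |
| 7 | outer | $1/t_1^2$ | $1/(t_1t_2)$ | $t_1^{-2\epsilon}t_2^{2\epsilon}$ |
| 8 | outer | $1/(t_1t_2^2)$ | $1/t_2$ | $(t_1t_2)^{-2\epsilon}$ |

The last column lists the $\epsilon$-dependent powers of $t_1,t_2$ in the measure.

Finally, cut each $t$ range into $[0,\eta^4]$ and $O(\log\Lambda)$ intervals whose endpoints have ratio at most $1+\kappa$. This leaves $O(\log^3\Lambda)$ *cells* on each cut. Each cell is a product of four intervals, which we map affinely and increasingly to $\tau\in[0,1]^4$.

Call a coordinate *singular* if its interval starts at zero and it is $u$, the height of $\vartheta$, or a $t$ that appears in the last column. Give it the exponent $\nu=-30\pm2\epsilon$, with the sign read from (15) or from the table. All other coordinates have $\nu=0$.

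### Weights

Write the contribution of a cell to (9) as

$$\frac1{\Gamma(-\epsilon)}\int_{[0,1]^4}d^4\tau\ \prod_{c=1}^4\tau_c^{\nu_c}\ g(\tau,\epsilon).\tag{17}$$

Here $g$ is $\mathcal X_i[f]$ times an explicit factor that does not depend on $f$. Choose an order $q$, put $\zeta=e^{2\pi i/q}$, and in each coordinate make the replacement

$$\int_0^1d\tau\,\tau^\nu g(\tau)\ \longrightarrow\ \sum_{k=0}^{q-1}w_k\,g(\zeta^k),\qquad w_k=\frac1q\sum_{e=0}^{q-1}\frac{\zeta^{-ke}}{e+1+\nu}.\tag{18}$$

Summing over cells and cuts defines a rule

$$Q[f]=\sum_{\alpha=1}^MW_\alpha(\epsilon)\,\mathcal X_{i_\alpha}[f](v_\alpha,y_\alpha),\qquad M=O(N\,q^4\log^3\Lambda).\tag{19}$$

Its nodes depend on neither $f$ nor $\epsilon$. Section 4 shows that they avoid all uncut poles.

## 3. Summary of the algorithm

The input is a phase-space point, the polarization vectors and an order $q$.

- Compute the currents (3) and the coefficients of the vertices (4).
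- For each cut $i=1,\dots,N-2$:
  - select $R_i$ as in Lemma 1;
  - build the cells using (16) and the table of sectors;
  - store the nodes and the Laurent coefficients of the weights in (19).
- Evaluate $\mathcal X_i[\Omega]$ at the nodes, $N$ nodes at a time.
- Form the sum (19) at each required order in $\epsilon$.

We count arithmetic operations, comparisons and elementary functions at unit cost. At a fixed order in $\epsilon$, the second and fourth steps cost $O(N^2+M)$. We now count the other two.

### 3.1 Tree-level currents

Direct evaluation of (3) costs $O(N^3)$. Valiant's ordering [17] lowers this to $O(N^\omega)$. It applies because entry $(j,k)$ of $J$ and $F$ follows in $O(1)$ operations from entry $(j,k)$ of a fixed number of products of these matrices. We recall the argument, with the size padded to a power of two.

Let $A<B$ be index intervals of length $w$. Suppose that the blocks $A\times A$ and $B\times B$ are known. Suppose also that the products in $A\times B$ have been summed over the intermediate indices lying between $A$ and $B$. If $w=1$, the entry can be completed.

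Otherwise halve both intervals, and treat $A_2\times B_1$, $A_1\times B_1$, $A_2\times B_2$ and $A_1\times B_2$ recursively, in that order. The missing intermediate ranges are respectively $\emptyset$, $A_2$, $B_1$ and $A_2\cup B_1$. Each is supplied beforehand by multiplying blocks that are already known.

The cost obeys $T(w)=4T(w/2)+O(w^\omega)$, so $T(w)=O(w^\omega)$. To obtain the full matrices, complete the two diagonal halves recursively and then the block between them. The total is $O(N^\omega)$.

### 3.2 Cut integrands

For a node on cut $i$ and either type of vertex, set $\psi_i=\mathbb 1$ and

$$\psi_j=\frac1{d_j}\sum_{k<j}\psi_kV_{kj}\qquad(i<j<i+N),\tag{20}$$

with all other $\psi_j$ zero. By (5) and cyclicity of the trace, the cut equals $\operatorname{tr}\sum_k\psi_kV_{k,i+N}$. One node therefore costs $O(N^2)$.

Different nodes can share work, since $V_{kj}=V^{(0)}_{kj}+2l_\mu J^\mu_{kj}$ with $V^{(0)}$ and $J$ independent of the node. Arrange the $\psi_j$ for $N$ nodes as a matrix, with the nodes labeling rows and $j$ labeling columns.

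To complete a range of $w$ columns, complete its left half, add that half's contribution to the sums in the right half, and then complete the right half. The middle step consists of row rescalings and a fixed number of products of an $O(N)\times O(w)$ matrix with an $O(w)\times O(w)$ matrix. It costs $O(Nw^{\omega-1})$.

There are $O(N/w)$ ranges of each dyadic length $w$, so the batch costs $O(N^\omega)$. With $O(M/N)$ batches, the whole algorithm takes

$$O\big(N^\omega\,q^4\log^3\Lambda\big)\tag{21}$$

operations.

## 4. Numerical issues

In [5, 6] the accuracy is monitored through the known poles in $\epsilon$, which does not guarantee the finite part. The error of (19) can be bounded in advance at every order.

**Lemma 2.** *Let $f$ be elementary with $m$ denominators. On every cell, the function $g$ in (17) is holomorphic on the polydisc $|\tau_c|\le2$ and entire in $\epsilon$. On that polydisc, $|g|\le\Lambda^{Cm}$ for $|\epsilon|\le\frac14$. No uncut $d_j$ vanishes at a node.*

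*Proof.* Call a function a *unit* if it is holomorphic on the polydisc, with modulus between $\Lambda^{-C}$ and $\Lambda^C$. Expressions such as $\max(1,\sigma)$ denote the monomial in $t_1,t_2$ that attains the maximum on the real sector.

*The functions $\rho_j$.* On the polydisc,

$$\rho_j=r^{2\gamma_j}B_j\,(1+O(\kappa)),\qquad \gamma_j\in\{0,1\},\qquad \eta^2\le B_j\le C\eta^{-2},\tag{22}$$

with $B_j$ constant. To see this, use the inequality

$$|\rho_j(y+y')-\rho_j(y)|\le2|y'|\sqrt{\rho_j(y)}+|y'|^2,$$

valid for real $y$ and complex $y'$. There are four cases.

- On a cube, the stopping rule (16) and Lemma 1 give $\ell\le\kappa\sqrt{2\rho_j}$ for every $j$. So $\gamma_j=0$.
- On an inner cone with $\rho_j(y_*)\ne0$, we have $\sqrt{\rho_j(y_*)}\ge\eta/\kappa$ and $|y-y_*|=O(\eta)$. So $\gamma_j=0$.
- On an inner cone with $\rho_j(y_*)=0$, we have $\rho_j=r^2(\vartheta-y_*)^2$. The square has side at most $\kappa\eta$ and lies at least $\eta$ from $y_*$. So $\gamma_j=1$.
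- On an outer cone, $\rho_j/r^2=(\vartheta-y_j/r)^2+h_j^2/r^2$. Here $|y_j|$, $h_j$ and the side of the square are at most $\kappa/\eta$, while the square lies at least $1/\eta$ from the origin. So $\gamma_j=1$.

*The denominators.* If $b_j=0$, then $E_j$ is $r^{2\gamma_j}$ times a unit. Suppose that $b_j\ne0$. In each row of the table, $\sigma/r^{2\gamma_j}$ equals $T$ or $1/T$ for a monomial $T$ with nonnegative exponents. After removing the factor $\max(\sigma,r^{2\gamma_j})$, what remains of $E_j$ is

$$B_j(1+O(\kappa))-ib_jT\qquad\text{or}\qquad B_j(1+O(\kappa))\,T-ib_j .\tag{23}$$

If $T$ contains a variable whose interval starts at zero, then $|T|=O(\eta^4)$. The ratio of $B_j$ and $|b_j|$, in either order, is $O(\eta^{-3})$. The term without $T$ therefore dominates.

If $T$ contains no such variable, it is a positive constant times $1+O(\kappa)$. The two terms in (23) are then perpendicular in the complex plane, up to an angle $O(\kappa)$.

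In both cases (23) is a unit with bounded argument. The same reasoning shows that $1+v$ is $\max(1,\sigma)$ times a unit with bounded argument. Thus every uncut $d_j$ is a monomial times a unit. Since $t_1,t_2\ne0$ at the nodes, no uncut $d_j$ vanishes there.

*Power counting.* Put $G=\max(1,\sigma,r^2)/\max(1,\sigma)$. It equals $t_2^{-2}$ in rows 6 and 7, and 1 elsewhere. Every ordinary $d_j$ is $G$ times a unit. By (7), the four-dimensional components of $l/G$ are holomorphic and bounded by $\Lambda^C$. Hence $\mathcal N/G^m$ is holomorphic and bounded by $\Lambda^{Cm}$.

The cut vanishes unless $i\in S$, and then at least $m-5$ of its denominators are ordinary. The integer powers of each $t$ in the integrand therefore give a pole of order at most 29:

- at most 10 from $G^5$;
- at most 4 from each of the four special denominators;
- at most 3 from the monomial $\sigma r^2\max(1,\sigma)^{-3}/(t_1t_2)$ in the measure, where $t_2$ is omitted on cubes.

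The choice $\nu=-30\pm2\epsilon$ absorbs these poles, as well as the factor $u^{-1-2\epsilon}$ on cells that touch $u=0$. In rows 1, 5 and 6 there is no pole in $t_1$ at all, because the monomials in the denominators are free of $t_1$ and $\sigma/t_1$ is regular.

A height or $t$ variable whose interval does not start at zero varies by a relative amount $O(\kappa)$, so it is a unit with bounded argument. All remaining $\epsilon$-dependent factors are powers of such units. They are entire in $\epsilon$ and bounded by $\Lambda^C$ for $|\epsilon|\le\frac14$. $\square$

Write $I^{(k)}$ and $Q^{(k)}$ for the coefficients of $\epsilon^k$.

**Theorem 1.** *Assume (1). The rule (19) has $O(Nq^4\log^3\Lambda)$ nodes. For every linear combination $f$ of elementary integrands, every $m\ge1$ and every $k\ge-2$,*

$$\big|I^{(k)}[f]-Q^{(k)}[f]\big|\le4^k\,\Lambda^{Cm}\,2^{-q}\,\|f\|_m .\tag{24}$$

*Proof.* By linearity we may take $f$ elementary. Expand $g=\sum_eg_e\tau^e$ over multi-indices $e$, and interpret (17) as

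$$\frac1{\Gamma(-\epsilon)}\sum_e g_e\prod_{c=1}^4\frac1{e_c+1+\nu_c}.\tag{25}$$

By Lemma 2 this is meromorphic in $\epsilon$.

For large $D$, all integrals in (17) converge except those over $t_2$ in rows 6 and 7. In those rows, fixing the other coordinates fixes $\sigma$ and makes $t_2$ proportional to $1/r$. Termwise integration in $t_2$ is then exactly the prescription at large $y$ used in (9). So the sum of (25) over all cells equals $I[f]$ for large $D$, and hence for all $\epsilon$ by analytic continuation.

The rule (18) replaces $1/(e_c+1+\nu_c)$ by the same expression with $e_c$ reduced modulo $q$. It is therefore exact on terms with all $e_c<q$. On the circle $|\epsilon|=\frac14$, each of these factors has modulus at most 2. Cauchy's estimate gives $|g_e|\le\Lambda^{Cm}2^{-|e|}$. Apart from the bounded factor $1/\Gamma(-\epsilon)$, the error on a cell is at most

$$2\cdot2^4\,\Lambda^{Cm}\sum_{\max_c e_c\ge q}2^{-|e|}\le2^{11}\,\Lambda^{Cm}\,2^{-q}.$$

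Only cuts with $i\in S$ contribute, so there are $O(m\log^3\Lambda)$ relevant cells. This factor is absorbed by increasing $C$.

Both $I[f]$ and $Q[f]$ are holomorphic for $0<|\epsilon|\le\frac14$. Their poles at zero are at most double, since a cell has at most three singular coordinates and $1/\Gamma(-\epsilon)$ vanishes there. Cauchy's formula on $|\epsilon|=\frac14$ gives (24). $\square$

The linear factor $N$ in the number of nodes is necessary for any rule built on single cuts. The triangle $1/(d_{j-1}d_jd_{j+1})$ has a double pole whose coefficient has modulus $1/|x_{j-1,j+1}^2|\ge1$, and it has only three nonzero cuts. A rule that integrates all these triangles with error below 1 thus needs at least $N/3$ nodes.

## 5. Performance

Combining the operation count with the error bound gives our main result.

**Theorem 2.** *Fix an order in $\epsilon$, and let $0<\delta<1$. At any physical point satisfying (1), and for any helicities, the Laurent coefficients of $A_{N;1}=I[\Omega]$ up to that order can be computed as follows.*

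*(a) With error at most $\delta\,\|\Omega\|_5$, in*

$$O\big(N^\omega\log^4(\Lambda/\delta)\,\log^3\Lambda\big)\ \text{operations}.$$

*(b) With absolute error at most $\delta$, in*

$$O\big(N^\omega\,(N\log\Lambda+\log\delta^{-1})^4\log^3\Lambda\big)\ \text{operations},$$

*provided the polarization components have modulus at most $\Lambda$.*

*Proof.* For (a), use (24) with $m=5$, take $q=O(\log(\Lambda/\delta))$, and apply (21).

For (b), let $H_w$ be the largest modulus of a component of $J_{jk}$ or $F_{jk}$ with $k-j=w$. By (3) and the kinematic bounds,

$$H_1\le\Lambda^C,\qquad H_w\le\Lambda^C\sum_{0<w'<w}H_{w'}H_{w-w'} .$$

Comparison with the Catalan recursion gives $H_w\le\Lambda^{Cw}$, with a larger $C$. The coefficients of the vertices (4) obey a bound of the same form. Each sum in (5) has at most $2^N$ terms, and in each term the lengths of the vertices add up to $N$. Hence $\|\Omega\|_N\le\Lambda^{CN}$.

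Now use (24) with $m=N$ and $q=O(N\log\Lambda+\log\delta^{-1})$, and apply (21). $\square$

The table compares the operation counts when $\Lambda$ is polynomial in $N$. The constant $c>0$ is arbitrary.

| method | operations | error in exact arithmetic |
|---|---|---|
| $D_s$-dimensional unitarity [5, 6] | $O(N^9)$ | inherited from the master integrals |
| unitarity with cached currents [7] | $O(N^8)$ | inherited from the master integrals |
| any method that visits every box | at least $\binom N4$ | |
| Theorem 2(a), ordinary multiplication | $O(N^3\log^7N)$ | $N^{-c}\Vert\Omega\Vert_5$ |
| Theorem 2(a), using [13] | $O(N^{2.26})$ | $N^{-c}\Vert\Omega\Vert_5$ |
| Theorem 2(b), using [13] | $O(N^{6.26})$ | $N^{-cN}$, absolute |

The error in (a) is of the kind already present in a reduction. If the coefficients are exact and the master integrals are known to accuracy $\delta$, the resulting bound is $\delta$ times the summed moduli of the coefficients. Our bound also includes the spurious coefficients.

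We have not bounded the cancellation ratio $\|\Omega\|_5/|I^{(k)}[\Omega]|$. To reach a prescribed relative error, its logarithm must be added to $q$. Part (b) does not involve this ratio, and it holds even where the reduction to five denominators breaks down, as long as (1) is satisfied.

## 6. Outlook

The number of box integrals does not limit the cost of evaluating an ordered one-loop gluon amplitude. In the sense of Theorem 2(a), the amplitude costs only a polylogarithmic factor more than the tree-level currents from which it is built. Rational terms and higher orders in $\epsilon$ come from the same values of the integrand, through the expansion of the weights. Theorem 1 makes no reference to gluons, so it applies to any massless ordered integrand whose rank does not exceed its number of denominators.

The result is asymptotic. Our constants are large, rounding errors have not been analyzed, and we claim no gain over existing programs at the multiplicities used in phenomenology. The algorithm also does not return the individual box coefficients. Natural next steps are to tune the mesh and the endpoint exponents, to remove the second condition in (1), and to extend Lemma 1 to massive propagators.
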